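\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fa}{{\mathfrak a}}
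\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title{Symbolic powers of ideals of points and the Harbourne--Huneke containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a fat point ideal in $\PP^N$ over a field of characteristic $0$. Harbourne and Huneke conjectured that $I^{(Nr)} \subseteq \mm^{(N-1)r}I^r$. We prove this containment in all degrees above an explicit bound which depends only on $N$ and $r$. No assumption is made on the number, the position or the multiplicities of the points. In particular, the containment holds whenever the initial degree of $I$ is at least $(2Nr)^{4N+4}$. When $I$ is radical, we prove the corresponding result for the containment associated to Demailly's inequality, and we show that $I^{(Nr)} \subseteq \mm^{\lceil 2(N-1)r/N \rceil}I^r$ for all $r$, with no restriction on degrees.
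\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

This paper concerns containments between symbolic and ordinary powers of ideals of points. Let $\KK$ be a field of characteristic $0$, let $N \ge 2$, and let $\mm$ be the maximal homogeneous ideal of $R = \KK[x_0, \dots, x_N]$. If $\pp_1, \dots, \pp_s$ are the ideals of distinct points of $\PP^N$ and $m_1, \dots, m_s$ are positive integers, then $I = \bigcap_i \pp_i^{m_i}$ is called a \emph{fat point ideal}. Its symbolic powers are
$$I^{(k)} = \bigcap_{i=1}^s \pp_i^{km_i}.$$
We write $\alpha(I)$ for the least degree of a nonzero form in $I$.

By the theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu}, we have $I^{(Nr)} \subseteq I^r$ for all $r \ge 1$. Harbourne and Huneke \cite[Conjecture 2.1]{HaHu} conjectured that in fact
\begin{align}
I^{(Nr)} \subseteq \mm^{(N-1)r}I^r. \label{eq.HH}
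\end{align}
For radical $I$ and $m \ge 1$ they asked, more generally, whether
\begin{align}
I^{(r(m+N-1))} \subseteq \mm^{(N-1)r}\big(I^{(m)}\big)^r. \label{eq.HHm}
\end{align}
Taking initial degrees in \eqref{eq.HH} and \eqref{eq.HHm} gives the inequalities of Chudnovsky and Demailly for the Waldschmidt constant.

We consider two problems:
\begin{enumerate}
\item prove \eqref{eq.HH} and \eqref{eq.HHm} for points in arbitrary position; and
\item find a power of $\mm$ which can be inserted in $I^{(Nr)} \subseteq I^r$ for every set of points and every $r$.
\end{enumerate}

For some ideals, containments can be read off from initial degrees. Gu, H\`a, O'Rourke and Skelton \cite[Theorem 3.6]{GHOS} showed this for edge ideals of unicyclic graphs, and their paper was our starting point. For points, the known cases of \eqref{eq.HH} and \eqref{eq.HHm} have mostly been obtained in a similar spirit, by comparing a lower bound for the initial degree of a symbolic power with an upper bound for the regularity, or for the degrees of generators, of $I$ (see \cite{BH, HaHu}). This method applies to star configurations and to general or very general points \cite{BGHN1, BGHN2, BN, Du, DT, HaHu}. For recent work on Demailly's inequality and its use for general points, see H\`a and Sivakumar \cite{HS} and Malara \cite{Mal}. For points in special position, however, the generators of $I$ may have degrees far above $\alpha(I)$, and initial degrees no longer decide the containment. The closest earlier result for arbitrary points is due to Bisui, H\`a and Mahato \cite{BHM}. They strengthen the uniform containment for homogeneous radical ideals in characteristic $0$ and obtain the Harbourne--Huneke containment in big height two, hence for reduced points in $\PP^2$.

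Our main result applies in every dimension and to every configuration. Here $[J]_D$ denotes the degree $D$ part of a homogeneous ideal $J$.

\medskip
\noindent{\bf Theorem \ref{thm.main}.} {\it Let $N \ge 2$ and $r, m \ge 1$.
\begin{enumerate}
\item For every fat point ideal $I$ in $\PP^N$ and every $D \ge r(2Nr)^{4N+4}$,
$$[I^{(Nr)}]_D \subseteq \mm^{(N-1)r}I^r.$$
\item For the radical ideal $I$ of any finite set in $\PP^N$ and every $D \ge r\big(2r(m+N-1)\big)^{4N+4}$,
$$[I^{(r(m+N-1))}]_D \subseteq \mm^{(N-1)r}\big(I^{(m)}\big)^r.$$
\end{enumerate}}
\medskip

It follows (see Corollary \ref{cor.alpha}) that \eqref{eq.HH} holds for every fat point ideal with
$$\alpha(I) \ge (2Nr)^{4N+4}.$$
Thus, for given $N$ and $r$, the conjecture is true for all point sets except possibly those lying on a hypersurface of bounded degree. The exponent $(N-1)r$ cannot be increased, however large $\alpha(I)$ is (Example \ref{ex.star}). For given $N$ and $r$, the theorem also reduces the conjecture for reduced points to sets of bounded cardinality (Corollary \ref{cor.bounded}).

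The proof of Theorem \ref{thm.main} treats one form $f \in [I^{(Nr)}]_D$ at a time. Put $d = D/r$ and $\Delta = \frac1r \dv(f)$. As in \cite{ELS}, subadditivity places $f$ in the $r$-th power of the multiplier ideal of $\Delta$, and this ideal is contained in $I$. It would suffice to generate it in degrees at most $d-N+1$, but in general it needs generators of degree up to $d$. We therefore replace it by
$$\cJ(c\Delta) \cap \cI, \qquad c = 1 - \frac{N-1}{d},$$
where $\cI$ is the ideal sheaf of the points. Nadel vanishing controls the higher cohomology of this sheaf in the required range. What remains is an interpolation problem at the points, which Nadel vanishing does not solve. The key step (Proposition \ref{prop.local}) shows that, once $d$ is large, the relevant jets of $\cJ(c\Delta)$ at the points agree with those of $\cJ((1-\varepsilon)\Delta)$. The reason is that these jets are governed by the tangent cones of $f$, whose degree is bounded in terms of $N$ and $r$, so that their jumping numbers cannot be too close to $1/r$. The interpolation problem for $\cJ((1-\varepsilon)\Delta)$ is then solved by the vanishing theorem of Ambro and Fujino.

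Vanishing theorems were first applied to these questions by Esnault and Viehweg \cite{EV}. Regularity bounds for log canonical centers go back to de Fernex and Ein \cite{dFE}, and the gap below $1/r$ is an elementary, bounded degree relative of the ascending chain condition for log canonical thresholds \cite{dFEM}.

Our second result holds in all degrees.

\medskip
\noindent{\bf Theorem \ref{thm.general}.} {\it Let $I$ be the radical ideal of a finite set in $\PP^N$, where $N \ge 2$. Then, for all $r \ge 1$,
$$I^{(Nr)} \subseteq \mm^{\lceil 2(N-1)r/N \rceil} I^r.$$}

For $N = 2$ this is the containment of \cite{BHM}. For $N \ge 3$ the exponent is at least $4r/3$, and the proof solves the interpolation problem above by means of derivatives of $f$.

These results fall short of the full conjecture. The bound in Theorem \ref{thm.main} grows polynomially with $r$, so for a fixed ideal Corollary \ref{cor.alpha} covers only finitely many $r$. We make no claim about \eqref{eq.HH} in degrees below the bound, apart from Remark \ref{rmk.P3}, and none in positive characteristic.

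Section \ref{sec.prel} fixes notation and states the results that we quote. Section \ref{sec.local} contains the local analysis of multiplier ideals. Theorem \ref{thm.main} and its corollaries are proved in Section \ref{sec.main}, and Theorem \ref{thm.general} in Section \ref{sec.general}.

\section{Preliminaries} \label{sec.prel}

We recall here the facts on which our arguments rest.

\medskip
\noindent{\bf Ideals of Points.} A form lies in $\pp_i^k$ if and only if it has multiplicity at least $k$ at the corresponding point $p_i$. Finitely many points and forms are defined over a finitely generated subfield of $\KK$, and such a field embeds in $\CC$. Products and finite intersections of ideals commute with field extensions, and membership in an ideal is unaffected by them. \emph{We may therefore assume throughout that $\KK = \CC$.}

For an ideal sheaf $\cK$ on $\PP^N$, let $\Gamma_*(\cK) = \bigoplus_k H^0(\PP^N, \cK(k)) \subseteq R$, and let $V(\cK)$ be its zero set. If $\cI$ is the sheaf associated to a fat point ideal $I$, then $\Gamma_*(\cI) = I$. The sheaf $\cK$ is \emph{$b$-regular} if $H^i(\PP^N, \cK(b-i)) = 0$ for all $i > 0$. In that case, by Mumford's theorem, $\Gamma_*(\cK)$ is generated in degrees at most $b$. For a real number $b$, we write $I_{\le b}$ for the ideal generated by the forms in $I$ of degree at most $b$.

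\medskip
\noindent{\bf Multiplier Ideals.} Let $Y$ be a smooth complex variety and let $\Delta$ be an effective $\QQ$-divisor on $Y$.

\begin{definition}
The \emph{multiplier ideal} of $\Delta$ is
$$\cJ(\Delta) = \pi_*\cO_X\big(K_{X/Y} - \lfloor \pi^*\Delta \rfloor\big),$$
where $\pi \colon X \to Y$ is a log resolution of $\Delta$. The ideals $\cJ(f^\lambda)$, $\cJ(\fa^\lambda \fb^\mu)$ and $\cJ(\Delta \cdot \fa^\lambda)$, for a function $f$ and ideals $\fa, \fb$, are defined in the same way.
\end{definition}

Multiplier ideals decrease when the exponents increase, and increase with the ideals $\fa, \fb$. They commute with smooth pull-back. In particular, on affine space, multiplier ideals of homogeneous ideals are homogeneous, for any grading by integer weights. We need the following further properties. For the first four see \cite[Chapter 9]{La}; the last is \cite[Theorem 3.2]{Ta}.

\begin{theorem} \label{thm.facts}
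Multiplier ideals on $Y$ have the following properties.
\begin{enumerate}
\item If $W$ is an effective integral divisor, then $\cJ(\Delta + W) = \cJ(\Delta) \otimes \cO_Y(-W)$. If $\lfloor \Delta \rfloor = 0$, then $V(\cJ(\Delta))$ has codimension at least $2$.
\item If $p \in Y$ has ideal $\nn$, $\dim Y = N$ and $\mult_p \Delta = \mu \ge N-1$, then $\cJ(\Delta) \subseteq \nn^{\lfloor \mu \rfloor - N + 1}$. The same holds for mixed multiplier ideals, with $\mu$ the corresponding weighted sum of orders at $p$. If $C$ is an irreducible curve with $\mult_C \Delta \ge N-1$, then $C \subseteq V(\cJ(\Delta))$.
\item {\rm (Restriction)} If $H$ is a smooth hypersurface on which $f$ does not vanish identically, then $\cJ((f|_H)^\lambda) \subseteq \cJ(f^\lambda) \cdot \cO_H$.
\item {\rm (Subadditivity)} $\cJ(f^{\lambda+\mu}) \subseteq \cJ(f^\lambda)\cJ(f^\mu)$.
\item {\rm (Summation)} $\cJ((\fa+\fb)^\lambda) = \sum_{a+b = \lambda} \cJ(\fa^a\fb^b)$, where $a, b \ge 0$.
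\end{enumerate}
\end{theorem}

For a nonconstant polynomial $T$, the ideal $\cJ(T^\lambda)$ is constant on intervals $[\xi, \xi')$ whose endpoints form a discrete set of rational numbers. The positive endpoints, at which the ideal changes, are the \emph{jumping numbers} of $T$. The next statement combines \cite[Theorem B]{ELSV} with the theorem of Malgrange and Kashiwara \cite{Ka, Mg} on the roots of the Bernstein--Sato polynomial.

\begin{theorem} \label{thm.monodromy}
If $\xi \in (0,1]$ is a jumping number of a polynomial $T$, then $\exp(2\pi i \xi)$ is an eigenvalue of the monodromy on a cohomology group of the Milnor fiber of $T$ at some point of $T^{-1}(0)$.
\end{theorem}

\noindent{\bf Vanishing Theorems.} We use Nadel vanishing \cite[Section 9.4]{La} in the following form.

\begin{theorem} \label{thm.nadel}
Let $\Delta$ be an effective $\QQ$-divisor of degree $d$ on $\PP^N$, let $\fa$ be a nonzero ideal generated by forms of degree $a$, and let $t \ge 0$ be rational. Then
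$$H^i\big(\PP^N, \cJ(\Delta \cdot \fa^t)(k)\big) = 0 \quad \text{for } i > 0 \text{ and } k + N + 1 > d + ta.$$
\end{theorem}

We also use a special case of the vanishing theorem of Ambro and Fujino; see \cite[Theorem 3.2]{Am} and \cite[Theorem 6.3]{Fu}. Its advantage is that coefficients equal to $1$ are allowed.

\begin{theorem} \label{thm.AF}
Let $\pi \colon X \to \PP^N$ be a morphism from a smooth projective variety, and let $H$ be a hyperplane. Let $B$ be a $\QQ$-divisor on $X$ with simple normal crossing support and coefficients in $[0,1]$. If $L$ is an integral divisor with $L \sim_\QQ K_X + B + a\pi^*H$ for some rational $a > 0$, then $H^i(\PP^N, \pi_*\cO_X(L)) = 0$ for all $i > 0$.
\end{theorem}

The link with containments is the following form of the argument of \cite{ELS}.

\begin{lemma} \label{lem.subadd}
Let $f \in R$ be a nonzero form of degree $D$, let $\Delta = \frac1r \dv(f)$, and let $J = \Gamma_*(\cJ(\Delta))$. Then $f \in J^r$. If, moreover, $J \subseteq I_{\le D/r - \gamma}$ for a homogeneous ideal $I$ and a number $\gamma \ge 0$, then $f \in \mm^{\lceil \gamma r \rceil} I^r$.
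\end{lemma}

\begin{proof}
On $\CC^{N+1}$, subadditivity gives $(f) = \cJ(f) \subseteq \cJ(f^{1/r})^r$. The ideal $\cJ(f^{1/r})$ is homogeneous, and away from the origin it is the pull-back of $\cJ(\Delta)$. Hence it is contained in $J$, and $f \in J^r$. Under the additional hypothesis, $f$ is a homogeneous combination of products of $r$ forms in $I$, each of degree at most $D/r - \gamma$. The coefficients in this combination have degree at least $\gamma r$.
\end{proof}

\section{Multiplier ideals at a point of bounded multiplicity} \label{sec.local}

Throughout this section $S = \CC[y_1, \dots, y_N]$, $\nn = (y_1, \dots, y_N)$, and $\ord$ denotes the order at the origin. Our goal is to show that certain jets of $\cJ(f^\lambda)$ do not change as $\lambda$ approaches $1/r$ from below, on an interval whose length is independent of $f$. For $e \ge 2$, set
$$\theta(e) = (2e)^{-4N-2}.$$

We first treat polynomials of bounded degree.

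\begin{lemma} \label{lem.gap}
Let $T \in S$ have degree $e \ge 2$, and let $r \ge 1$. Then $\cJ(T^\lambda)$ is independent of $\lambda$ for
$$\frac{1-\theta(e)}{r} \le \lambda < \frac1r.$$
\end{lemma}

\begin{proof}
Let $\xi < 1/r$ be a jumping number of $T$, with denominator $q$ in lowest terms. By Theorem \ref{thm.monodromy}, a primitive $q$-th root of unity is an eigenvalue of the monodromy on $H^j(F, \QQ)$ for some $j$, where
$$F = \{y \in \CC^N \mid T(y) = \eta, \ |y - y^0| \le \rho\}$$
is a Milnor fiber of $T$. The $q$-th cyclotomic polynomial then divides the characteristic polynomial of the monodromy. Thus $\varphi(q) \le \dim H^j(F, \QQ)$, where $\varphi$ is Euler's function.

The space $F$ is a retract of the real algebraic set
$$\{(y,u) \in \CC^N \times \RR \mid T(y) = \eta, \ |y-y^0|^2 + u^2 = \rho^2\} \subseteq \RR^{2N+1},$$
which is defined by equations of degree at most $e$. By Milnor's bound \cite[Theorem 2]{Mi}, the sum of the Betti numbers of this set is at most $e(2e-1)^{2N}$. Since $\varphi(q) \ge \sqrt{q/2}$, we obtain
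$$q \le 2e^2(2e-1)^{4N} \le 1/\theta(e).$$
Therefore $1/r - \xi \ge 1/(rq) \ge \theta(e)/r$. So there is no jumping number strictly between $(1-\theta(e))/r$ and $1/r$.
\end{proof}

The next lemma is a standard consequence of the restriction theorem.

\begin{lemma} \label{lem.lift}
Let $T$ be the initial form of a nonzero polynomial $f \in \nn$. If $h \in \cJ(T^\lambda)$ is a form of degree $k$, then $h \in \cJ(f^\lambda) + \nn^{k+1}$.
\end{lemma}

\begin{proof}
Let $e = \ord f$ and $F(y,t) = t^{-e}f(ty) \in S[t]$. Then $F(y,0) = T$ and $F(y,1) = f$. Moreover, $F$ is homogeneous for the grading $\deg y_i = 1$, $\deg t = -1$. By Theorem \ref{thm.facts}(3), there is $G \in \cJ(F^\lambda)$ with $G(y,0) = h$. Since $\cJ(F^\lambda)$ is homogeneous, we may take $G$ homogeneous of degree $k$. Then $G(y,1) \equiv h \pmod{\nn^{k+1}}$.

Where $t \ne 0$, the change of coordinates $(y,t) \mapsto (ty,t)$ turns $F$ into a unit times $f$. Hence $\cJ(F^\lambda)$ restricts to $\cJ(f^\lambda)$ on the hyperplane $t = 1$, and $G(y,1) \in \cJ(f^\lambda)$.
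\end{proof}

We can now prove the local statement that we need. Note that the degree of $f$ is arbitrary.

\begin{proposition} \label{prop.local}
Let $N \ge 2$ and $m, r \ge 1$, and put $e = r(m+N-1)$. Let $f \in S$ be nonzero with $\ord f \ge e$. If $c, c'$ are rational numbers with
$$1 - \frac{\theta(e)}{e+1} \le c \le c' < 1,$$
then
$$\cJ(f^{c/r}) + \nn^m = \cJ(f^{c'/r}) + \nn^m.$$
\end{proposition}

\begin{proof}
Since $c \le c'$, it suffices to prove that $\cJ(f^{c/r}) \subseteq \cJ(f^{c'/r}) + \nn^m$. The hypothesis gives $(1-c)(e+1) \le \theta(e) < 1$.

Suppose first that $\ord f \ge e+1$. Then $\frac cr \ord f \ge e/r = m+N-1$, so $\cJ(f^{c/r}) \subseteq \nn^m$ by Theorem \ref{thm.facts}(2), and we are done.

Suppose now that $\ord f = e$, and let $T$ be the initial form of $f$. We have $ce/r \ge m+N-2$, so $\cJ(f^{c/r}) \subseteq \nn^{m-1}$. Let $g \in \cJ(f^{c/r})$ and let $h$ be its homogeneous component of degree $m-1$, so that $g \equiv h \pmod{\nn^m}$. By Lemma \ref{lem.lift}, it is enough to show that
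\begin{align}
h \in \cJ(T^{c'/r}). \label{eq.need}
\end{align}

Since $f \in (T) + \nn^{e+1}$, the summation formula gives
\begin{align}
g \in \sum_{a+b = c/r} \cJ\big(T^a \cdot (\nn^{e+1})^b\big). \label{eq.sum}
\end{align}
All summands in \eqref{eq.sum} are homogeneous ideals. Thus $h$ is a sum of forms of degree $m-1$, each lying in one of them. Consider a summand which contains a nonzero form of degree $m-1$. It is not contained in $\nn^m$, so Theorem \ref{thm.facts}(2) yields
$$\frac{ce}{r} + b = ae + b(e+1) < m+N-1 = \frac er.$$
Hence $b < (1-c)e/r$, and
$$\frac1r > a = \frac cr - b > \frac{1 - (1-c)(e+1)}{r} \ge \frac{1-\theta(e)}{r}.$$
The number $c'/r$ lies in the same interval. By Lemma \ref{lem.gap}, our summand is therefore contained in $\cJ(T^a) = \cJ(T^{c'/r})$. This proves \eqref{eq.need}.
\end{proof}

\section{Containments in large degrees} \label{sec.main}

We now combine Proposition \ref{prop.local} with the two vanishing theorems. Let $p_1, \dots, p_s \in \PP^N$ be distinct points, let $I = \bigcap_i \pp_i^{m_i}$ with all $m_i \ge 1$, and let $\cI$ be the associated ideal sheaf.

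The following lemma says that intersecting with $\cI$ costs nothing in the range of Nadel vanishing, provided that the coefficient of $\Delta$ is infinitesimally close to $1$.

\begin{lemma} \label{lem.vanishing}
Let $\Delta$ be an effective $\QQ$-divisor of degree $d$ on $\PP^N$ such that $\mult_{p_i}\Delta \ge m_i+N-1$ for all $i$. Then, for all sufficiently small rational $\varepsilon > 0$,
$$H^1\Big(\PP^N, \big(\cJ((1-\varepsilon)\Delta) \cap \cI\big)(k)\Big) = 0 \quad \text{for } k > d-N-1.$$
\end{lemma}

\begin{proof}
Let $\pi \colon X \to \PP^N$ be a log resolution of $\Delta$ which factors through the blowup of the points $p_i$. Let $E_i \subseteq X$ be the prime divisor that computes the order at $p_i$. Its coefficient is $N-1$ in $K_{X/\PP^N}$ and $\mu_i := \mult_{p_i}\Delta$ in $\pi^*\Delta$.

Let $F$ be the sum of the prime divisors whose coefficient in $\pi^*\Delta$ is a positive integer. For small $\varepsilon$, we have $\lfloor (1-\varepsilon)\pi^*\Delta \rfloor = \lfloor \pi^*\Delta \rfloor - F$. Thus
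$$\cJ((1-\varepsilon)\Delta) = \pi_*\cO_X(G), \quad \text{where } G = K_{X/\PP^N} - \lfloor \pi^*\Delta \rfloor + F.$$
The coefficient of $E_i$ in $G$ is $N - \lceil \mu_i \rceil$. It equals $1-m_i$ if $\mu_i = m_i+N-1$, and it is at most $-m_i$ otherwise. Let $E$ be the sum of those $E_i$ for which $\mu_i = m_i+N-1$. Then $E \le F$, and
$$\cJ((1-\varepsilon)\Delta) \cap \cI = \pi_*\cO_X(G-E).$$

Put $B = \big(\pi^*\Delta - \lfloor \pi^*\Delta \rfloor\big) + F - E$. This divisor has simple normal crossing support. Its coefficients lie in $[0,1]$, because no component of $F$ occurs in the fractional part of $\pi^*\Delta$. For a hyperplane $H$, we have
$$G - E + k\pi^*H \sim_\QQ K_X + B + (k+N+1-d)\pi^*H.$$
The assertion now follows from Theorem \ref{thm.AF} and the projection formula.
\end{proof}

The next proposition covers both parts of the main theorem.

\begin{proposition} \label{prop.regular}
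Let $N \ge 2$ and $m, r \ge 1$, and put $e = r(m+N-1)$. Let $f$ be a nonzero form of degree $D \ge r(2e)^{4N+4}$ such that
\begin{enumerate}
\item $\mult_{p_i} f \ge r(m_i+N-1)$ for all $i$; and
\item $\mult_{p_i} f \ge rNm_i$ for all $i$ with $m_i > m$.
\end{enumerate}
Put $d = D/r$, $\Delta = \frac1r\dv(f)$ and $c = 1-(N-1)/d$. Then the sheaf $\cK = \cJ(c\Delta) \cap \cI$ contains $\cJ(\Delta)$ and is $(\lfloor d \rfloor - N+1)$-regular. Consequently, $f \in \mm^{(N-1)r}I^r$.
\end{proposition}

\begin{proof}
By (1) and Theorem \ref{thm.facts}(2), we have $\cJ(\Delta) \subseteq \cI$. Hence $\cJ(\Delta) \subseteq \cK$.

Fix $\varepsilon \le 1-c$ as in Lemma \ref{lem.vanishing}. Write
$$\cA = \cJ(c\Delta), \qquad \cB = \cJ((1-\varepsilon)\Delta) \subseteq \cA, \qquad k_0 = \lfloor d \rfloor - N.$$
We first claim that
\begin{align}
\cA + \cI = \cB + \cI. \label{eq.jets}
\end{align}
This needs to be checked only at the points $p_i$. Since $(N-1)(e+1) \le (2e)^2$, we have
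\begin{align}
1 - c \le \frac{N-1}{(2e)^{4N+4}} \le \frac{\theta(e)}{e+1}. \label{eq.c}
\end{align}
If $m_i \le m$, put $e_i = r(m_i+N-1) \le e$. By \eqref{eq.c}, $1-c \le \theta(e_i)/(e_i+1)$. So \eqref{eq.jets} holds at $p_i$ by Proposition \ref{prop.local}, applied in affine coordinates centered at $p_i$. If $m_i > m$, then $m_i \ge 2$. By \eqref{eq.c}, $c \ge 3/4 \ge (N+1)/(2N)$, and (2) gives
$$\mult_{p_i}(c\Delta) \ge \frac{(N+1)m_i}{2} \ge m_i+N-1.$$
In this case $\cB \subseteq \cA \subseteq \cI$ near $p_i$. The claim is established.

Let $\cQ = (\cA+\cI)/\cI$, a sheaf with finite support. By \eqref{eq.jets}, there are exact sequences
\begin{align}
0 \to \cB \cap \cI \to \cB \to \cQ \to 0 \quad \text{and} \quad 0 \to \cK \to \cA \to \cQ \to 0, \label{eq.ses}
\end{align}
compatible with the inclusion $\cB \subseteq \cA$. Since $k_0 > d-N-1$, Lemma \ref{lem.vanishing} shows that $H^0(\cB(k_0)) \to H^0(\cQ(k_0))$ is surjective. Hence so is $H^0(\cA(k_0)) \to H^0(\cQ(k_0))$.

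The divisor $c\Delta$ has degree $d-N+1$. By Theorem \ref{thm.nadel},
$$H^j(\cA(k)) = 0 \quad \text{for } j > 0 \text{ and } k > d-2N.$$
For $1 \le j \le N$, we have $k_0+1-j \ge \lfloor d \rfloor - 2N+1 > d-2N$. Now use the second sequence in \eqref{eq.ses}. The surjectivity just proved gives $H^1(\cK(k_0)) = 0$. For $j \ge 2$, since $\cQ$ has finite support,
$$H^j(\cK(k_0+1-j)) \cong H^j(\cA(k_0+1-j)) = 0.$$
Thus $\cK$ is $(k_0+1)$-regular.

It follows that $\Gamma_*(\cJ(\Delta)) \subseteq \Gamma_*(\cK) \subseteq I_{\le d-N+1}$. By Lemma \ref{lem.subadd}, $f \in \mm^{(N-1)r}I^r$.
\end{proof}

Our main theorem is now immediate.

\begin{theorem} \label{thm.main}
Let $N \ge 2$ and $r, m \ge 1$.
\begin{enumerate}
\item For every fat point ideal $I$ in $\PP^N$ and every $D \ge r(2Nr)^{4N+4}$,
$$[I^{(Nr)}]_D \subseteq \mm^{(N-1)r}I^r.$$
\item For the radical ideal $I$ of any finite set in $\PP^N$ and every $D \ge r\big(2r(m+N-1)\big)^{4N+4}$,
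$$[I^{(r(m+N-1))}]_D \subseteq \mm^{(N-1)r}\big(I^{(m)}\big)^r.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A form in $I^{(Nr)}$ has multiplicity at least $rNm_i \ge r(m_i+N-1)$ at $p_i$. Apply Proposition \ref{prop.regular} with $m = 1$.

(2) Apply Proposition \ref{prop.regular} to the fat point ideal $I^{(m)}$, for which all $m_i$ equal $m$.
\end{proof}

\begin{corollary} \label{cor.alpha}
Let $N \ge 2$ and $r, m \ge 1$.
\begin{enumerate}
\item If $I$ is a fat point ideal with $\alpha(I) \ge (2Nr)^{4N+4}$, then $I^{(Nr)} \subseteq \mm^{(N-1)r}I^r$.
\item If $I$ is the radical ideal of a finite set and $\alpha(I^{(m)}) \ge \big(2r(m+N-1)\big)^{4N+4}$, then $I^{(r(m+N-1))} \subseteq \mm^{(N-1)r}(I^{(m)})^r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm.facts}(2) and Lemma \ref{lem.subadd} give $I^{(Nr)} \subseteq I^r$ in case (1), and $I^{(r(m+N-1))} \subseteq (I^{(m)})^r$ in case (2). So every nonzero form in the symbolic power has degree at least $r\alpha(I)$, respectively $r\alpha(I^{(m)})$. Now apply Theorem \ref{thm.main}.
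\end{proof}

The hypothesis on $\alpha(I)$ is preserved when points are added. So for given $N$ and $r$ there is a finite set of points such that \eqref{eq.HH} holds for every fat point scheme containing it. We also obtain a reduction to boundedly many points.

\begin{corollary} \label{cor.bounded}
Let $D_0 = r(2Nr)^{4N+4}$. If \eqref{eq.HH} fails for the radical ideal of a finite set $Z \subseteq \PP^N$, then it fails for the radical ideal of a subset of $Z$ with at most $\binom{D_0+N}{N}$ points.
\end{corollary}

\begin{proof}
Let $I$ be the ideal of $Z$, and let $f \in I^{(Nr)}$ be a form not in $\mm^{(N-1)r}I^r$. By Theorem \ref{thm.main}, $\deg f < D_0$. Choose $Z' \subseteq Z$ with at most $\dim R_{D_0}$ points whose ideal $I'$ agrees with $I$ in degree $D_0$. Both ideals are saturated, so they agree in all degrees up to $D_0$. Therefore $f \in (I')^{(Nr)}$ and $f \notin \mm^{(N-1)r}(I')^r$.
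\end{proof}

\begin{example} \label{ex.star}
The power of $\mm$ in Theorem \ref{thm.main}(1) and Corollary \ref{cor.alpha}(1) is optimal for all $N$ and $r$. Let $\ell_1, \dots, \ell_n$ be general linear forms, where $n \ge N$, and let $I$ be the ideal of the $\binom nN$ points at which $N$ of them vanish. Then $\alpha(I) = n-N+1$ (see \cite{BH}), which is as large as we wish. The form $(\ell_1 \cdots \ell_n)^r$ lies in $I^{(Nr)}$ and has degree $rn$, whereas $\mm^{(N-1)r+1}I^r$ is zero in degrees up to $rn$.
\end{example}

\begin{remark}
We have not tried to optimize the degree bound. It comes entirely from Lemma \ref{lem.gap}, and any better estimate for the gap below $1/r$ among jumping numbers of forms of degree $e$ lowers it accordingly.
\end{remark}

\section{A general containment for reduced points} \label{sec.general}

In this section we remove the restriction on degrees, at the price of a smaller power of $\mm$. Let $Z \subseteq \PP^N$ be a nonempty finite set, where $N \ge 2$, with radical ideal $I$ and ideal sheaf $\cI$. Put
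$$\gamma = \frac{2(N-1)}{N}.$$

We again work with a sheaf $\cJ(c\Delta) \cap \cI$. This time $c$ is closer to $1$, and the points which are not in $V(\cJ(c\Delta))$ are isolated by derivatives. We begin with divisors that have no integral part.

\begin{lemma} \label{lem.fractional}
Let $f$ be a nonzero form, and let $\Delta = \frac1r\dv(f)$ have degree $d$. Suppose that $\lfloor \Delta \rfloor = 0$ and that $\mult_z\Delta \ge N$ for all $z \in Z$. Then $\Gamma_*(\cJ(\Delta)) \subseteq I_{\le d-\gamma}$.
\end{lemma}

\begin{proof}
We have $d \ge N$. Set
$$c = 1 - \frac{N-2}{Nd}, \qquad b = \lfloor d-\gamma \rfloor = \lfloor cd \rfloor - 1 \ge 0, \qquad \cA = \cJ(c\Delta).$$
Since $\cJ(\Delta) \subseteq \cA \cap \cI$, it suffices to show that $\cA \cap \cI$ is $b$-regular.

We first check that $\cA$ is $b$-regular. For $1 \le i \le N-1$, we have $(b-i)+N+1 \ge b+2 > cd$, so $H^i(\cA(b-i)) = 0$ by Theorem \ref{thm.nadel}. Since $V(\cA)$ has dimension at most $N-2$ and $b \ge 0$, we also have $H^N(\cA(b-N)) \cong H^N(\cO_{\PP^N}(b-N)) = 0$.

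Let $Z' = Z \setminus V(\cA)$. Then $\cA/(\cA \cap \cI) \cong \cO_{Z'}$. So it remains to prove that
\begin{align}
H^0(\cA(b-1)) \to H^0(\cO_{Z'}(b-1)) \text{ is surjective.} \label{eq.surj}
\end{align}
If $N = 2$, then $c = 1$ and $Z'$ is empty. Assume that $N \ge 3$ and that $Z'$ is nonempty.

Let $j$ be the largest integer less than $(N-1)r/c$, and put $\nu = j/r$. Since $cd \ge d-1$ and $d \ge N$,
\begin{align}
\nu < \frac{(N-1)d}{d-1} \le N. \label{eq.nu}
\end{align}
Let $\fd$ be the ideal generated by the partial derivatives of $f$ of order $j$. These are forms of degree $rd-j$. By Euler's formula, $V(\fd)$ is the set of points where $f$ has multiplicity at least $j+1$. At each point of $Z$, the ideal $\fd$ has order at least $Nr-j > 0$.

If $C \subseteq V(\fd)$ is an irreducible curve, then $\mult_C(c\Delta) \ge c(j+1)/r \ge N-1$, so $C \subseteq V(\cA)$ by Theorem \ref{thm.facts}(2). Hence every point of $Z'$ is an isolated point of $V(\fd)$.

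Now put
$$t = \frac{N(1-c)}{Nr-j}, \qquad \cA' = \cJ(c\Delta \cdot \fd^t) \subseteq \cA.$$
At $z \in Z'$, we have $\mult_z(c\Delta) + t\ord_z\fd \ge N$, so $z \in V(\cA')$. On a punctured neighborhood of $z$, the ideal $\fd$ is trivial, and thus $\cA' = \cA$ is trivial. So $z$ is an isolated point of $V(\cA')$.

By \eqref{eq.nu}, $d-\nu \le d(N-\nu)$. Therefore
$$t(rd-j) = (N-2)\,\frac{d-\nu}{d(N-\nu)} \le N-2.$$
As $(b-1)+N+1 > cd+N-2$, Theorem \ref{thm.nadel} gives $H^1(\cA'(b-1)) = 0$. Hence, for each $z \in Z'$, there is a form of degree $b-1$ which is nonzero at $z$ and is a section of $\cA'(b-1)$ away from $z$. This form vanishes at the other points of $Z'$. It is a global section of $\cA(b-1)$, because $\cA$ is trivial at $z$. This proves \eqref{eq.surj}.
\end{proof}

\begin{theorem} \label{thm.general}
Let $I$ be the radical ideal of a finite set in $\PP^N$, where $N \ge 2$. Then, for all $r \ge 1$,
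$$I^{(Nr)} \subseteq \mm^{\lceil 2(N-1)r/N \rceil} I^r.$$
\end{theorem}

\begin{proof}
Let $f \in I^{(Nr)}$ be a nonzero form, and let $\Delta = \frac1r\dv(f)$ have degree $d$. By Lemma \ref{lem.subadd}, it suffices to prove that
\begin{align}
\Gamma_*(\cJ(\Delta)) \subseteq I_{\le d-\gamma}. \label{eq.goal}
\end{align}
Write $f = w^rf_1$, where $\dv(w) = \lfloor \Delta \rfloor$. Let $\Delta_1 = \frac1r\dv(f_1)$ and $d_1 = \deg\Delta_1$. Then $\deg w = d-d_1$, and by Theorem \ref{thm.facts}(1),
$$\Gamma_*(\cJ(\Delta)) = w\,\Gamma_*(\cJ(\Delta_1)).$$

Suppose first that $Z_0 = Z \setminus V(w)$ is nonempty, and let $I_0$ be its ideal. Lemma \ref{lem.fractional} applies to $\Delta_1$ and $Z_0$, and gives $\Gamma_*(\cJ(\Delta_1)) \subseteq (I_0)_{\le d_1-\gamma}$. Since $wI_0 \subseteq I$, \eqref{eq.goal} follows.

Suppose now that $w \in I$. It is enough to show that $w \in I_{\le d-\gamma}$. This is clear if $d_1 \ge \gamma$. Otherwise, let $j = \lceil N-d_1 \rceil - 1$. At each point of $Z$, the multiplicity of $\Delta_1$ is at most $d_1$, so the multiplicity of $w$ is at least $N-d_1 > j$. Thus all partial derivatives of $w$ of order $j$ lie in $I$. They have degree $d-d_1-j \le d-N+1 \le d-\gamma$, and by Euler's formula $w$ lies in the ideal that they generate.
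\end{proof}

\begin{remark} \label{rmk.P3}
For $N = 3$, the inclusion \eqref{eq.goal} gives the full exponent of \eqref{eq.HH} in further degrees. Suppose that the remainder of $D$ modulo $r$ is less than $r/3$, and put $d = D/r$. Then $\lfloor d-4/3 \rfloor \le d-2$. By Lemma \ref{lem.subadd},
$$[I^{(3r)}]_D \subseteq \mm^{2r}I^r$$
for the radical ideal $I$ of every finite set in $\PP^3$.
\end{remark}

\end{document}
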